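# A gradient-echo magneto-optical trap for lithium and strontium atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose a magneto-optical trap (MOT) in which ⁶Li and ⁸⁴Sr share one quadrupole field but respond to two independently chosen gradients. The gradient alternates at about 1 MHz. Li follows its oscillating part, while Sr, driven by time-compressed 689-nm pulses, responds to its mean. We derive error bounds for 38 G/cm (Li) together with 4.3 G/cm (Sr). At weak excitation, the Sr scattering rate matches that of its own static MOT to 0.14% of the resonant rate, at every position and up to the thermal Doppler shift. In a static field of 38 G/cm, no laser spectrum can bring this error below 47%. Convergence is also proved at arbitrary saturation. The work is theoretical.

## I. INTRODUCTION

Mixtures of alkali and alkaline-earth atoms offer a route to molecules that carry both an electron spin and an electric dipole moment [1,2]. Their preparation combines a broad-line MOT with a narrow-line MOT [3,4], and these two traps need very different magnetic field gradients.

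Ma et al. [5] obtained a compressed ⁶Li MOT at 700 µK using 38 G/cm, and a 689-nm (red) ⁸⁴Sr MOT at 1.8 µK using 4.3 G/cm. They found the two hard to run together and recommended consecutive loading. The degenerate Li-Sr mixture was later produced in that way [6]. A recent Li-Er experiment also loads consecutively because of its mismatched gradients [7]. Rb and Yb, whose intercombination line is much broader than that of Sr, can be trapped together, but at one common gradient [8].

In this article, we show how to give each species its own gradient at the same place and time. The scheme borrows two ideas. Reversing the field and the light helicity together preserves a broad-line MOT, as in ac and radio-frequency (rf) MOTs [9–11]. Scaling a gradient and a drive by the same time-dependent factor preserves the excitation profile, as in variable-rate selective excitation in magnetic resonance imaging [12], where pulse trains on oscillating gradients are also used [13]. To our knowledge, their combination into a two-gradient trap is new, as are the error bounds below. We do not claim a larger atom number or a lower temperature than has been measured.

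Sec. II specifies the fields and the atomic model. Sec. III treats each species and then compares the combined trap with static and slowly switched ones. Sec. IV summarizes.

## II. PROPOSED SETUP

Let $b_L$ and $b_S$ be the axial gradients wanted for Li and Sr, and let $\lambda=b_S/b_L<1$. Numerical values refer to the final MOT stages of Ref. [5].

### A. Coil system

One coil pair produces

$$\mathbf B(\mathbf r,t)=b(t)\,\mathbf q(\mathbf r),\qquad \mathbf q=(-x/2,-y/2,z).\tag{1}$$

The gradient $b(t)$ is even in $t$, has period $T=2\pi/\omega$, and has mean $b_S$. We consider two waveforms. The square wave is

$$b(t)=\begin{cases}+b_L,&|t|<(1+\lambda)T/4,\\-b_L,&\text{rest of the period}.\end{cases}\tag{2}$$

The sine wave, which suits a resonant circuit, is

$$b(t)=b_S+2b_L\cos\omega t.\tag{3}$$

### B. Laser systems

#### 1. Lithium

Let $\mathbf e$ be the circular polarization of a given beam in the static MOT. With the square wave, the beam has polarization $\mathbf e$ while $b>0$ and $\mathbf e^*$ while $b<0$. The two components have a random relative phase. With the sine wave, we use

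$$\mathbf e(t)=\mathbf e\cos(\omega t/2)-i\,\mathbf e^*\sin(\omega t/2).\tag{4}$$

This consists of two orthogonal linear polarizations, shifted in frequency by $\pm\omega/2$. In both cases the Li light is on at all times.

#### 2. Strontium

Put $f(t)=b(t)/b_S$. The 689-nm light is on only in windows $|t-nT|\le t_w$, where $t_w$ is the smallest solution of

$$\int_{-t_w}^{t_w}f\,dt=T.\tag{5}$$

Both waveforms have $f\ge1$ in the windows. This property, together with evenness and the mean $b_S$, is all that the Sr results require. By Eq. (5), $f$ integrates to zero between windows. Each dark interval is therefore a gradient echo, which undoes its own Zeeman precession everywhere in the trap.

Let $w=f$ in the windows and $w=0$ elsewhere, and define

$$\theta(t)=\int_0^t w\,dt',\qquad \zeta(t)=\int_0^t(f-w)\,dt',\qquad \sigma=t-\theta.\tag{6}$$

The clock $\theta$ advances by $T$ in each window and stops in the dark. The periodic function $\zeta$ vanishes in every window.

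Suppose beam $j$ of the desired static MOT has complex Rabi frequency $\Omega_j(t)$, in the frame rotating at the zero-field resonance. We apply instead

$$w(t)\,\Omega_j(\theta(t)).\tag{7}$$

Each pulse thus plays one period of the static light in compressed time, with its amplitude and detuning multiplied by $f$.

At all times $|\sigma|\le T/2$. Within the windows, $\sigma$ is an odd, $T$-periodic function of $\theta$. Since $f\ge1$ there, $|\sigma(\theta)|\le|\theta|$ for $|\theta|<T/2$. Averages over $\theta$ therefore obey

$$\langle|\sigma|\rangle\le T/4,\qquad\langle\sigma^2\rangle\le T^2/12.\tag{8}$$

These bounds do not depend on the amplitude of the alternating gradient.

### C. MOT model

We treat independent atoms in plane-wave beams, with a $J=0\to J'=1$ transition of width $\Gamma=2\gamma$. This is the actual structure of the ⁸⁴Sr line ($\Gamma/2\pi=7.4$ kHz). For Li ($\Gamma/2\pi=5.9$ MHz) it is the customary Doppler model.

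Along a classical path $\mathbf r(t)$, the density matrix obeys

$$\dot\rho=-i[\mu\mathbf B\cdot\mathbf J+V,\rho]+\mathcal D\rho,\qquad \mathcal D\rho=-\gamma\{P,\rho\}+\Gamma\,\mathrm{tr}(P\rho)|g\rangle\langle g|.\tag{9}$$

Here $\mu=g_J\mu_B/\hbar$, $P$ projects on the excited states, and $V=\frac12\sum_j\Omega_je^{i\mathbf k_j\cdot\mathbf r}|\mathbf e_j\rangle\langle g|+\mathrm{h.c.}$

Two properties of $\mathcal D$ will be used. First, it commutes with Zeeman precession. Second, on traceless operators it multiplies the optical coherences by $-\gamma$ and the remaining blocks by $-\Gamma$. Hence, for traceless $X$ and any Hermitian $H(t)$,

$$\dot X=\mathcal DX-i[H,X]-iQ\quad\Longrightarrow\quad\frac{d}{dt}\|X\|\le-\gamma\|X\|+\|Q\|,\tag{10}$$

where $\|\cdot\|$ is the Hilbert–Schmidt norm.

For weak excitation we make the usual approximations. The field is evaluated at a fixed position, motion enters through $u=\mathbf k\cdot\mathbf v$, and the relative phases of the beams are averaged. Each beam then drives its own excited-state amplitude,

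$$\dot\psi=-(\gamma+i\mu\mathbf B\cdot\mathbf J)\psi-\tfrac i2\Omega(t)e^{iut}\mathbf e(t).\tag{11}$$

Its scattering rate $R$ is the time average of $\mathrm{Re}(i\Omega^*e^{-iut}\mathbf e^\dagger\psi)$, and the radiation force is $\sum_j\hbar\mathbf k_jR_j$. We write $R_0$ for the rate in the desired static MOT, where $\Omega=\Omega_0e^{-i\delta t}$ with $\Omega_0$ real.

## III. RESULTS

### A. Lithium MOT

#### 1. Square wave

Define $G=[\gamma-i(\delta-u)+i\mu b_L\mathbf q\cdot\mathbf J]^{-1}$ and $\kappa=e^{-\gamma(1-\lambda)T/2}$. At every position and velocity, the weak-excitation rate satisfies

$$\left|R-\frac{\Omega_0^2}{2}\mathrm{Re}\,\mathbf e^\dagger\Big(G-\frac2TG^2\Big)\mathbf e\right|\le\frac{4\kappa R_0}{\gamma T(1-\kappa)},\tag{12}$$

$$\left|\frac R{R_0}-1\right|\le\frac2{\gamma T}\,\frac{1+\kappa}{1-\kappa}.\tag{13}$$

At $T=1$ µs the right side of Eq. (12) is below $10^{-4}R_0$. The atom therefore sees a static gradient $b_L$ with a slightly broadened line.

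To derive this, put $\phi=e^{i(\delta-u)t}\psi$. The two helicities can be treated separately because their relative phase is random. While $\mathbf e$ is on,

$$\dot\phi=-G^{-1}(\phi-\phi_s),\qquad \phi_s=-\tfrac i2\Omega_0G\mathbf e.$$

Since $G+G^\dagger=2\gamma G^\dagger G=2\gamma GG^\dagger$, we have $R_0=\gamma\Omega_0^2N^2/2$ with $N=|G\mathbf e|=|G^\dagger\mathbf e|$.

Let $\phi_a$ and $\phi_b$ be the periodic solution at the start and end of this interval, whose length is $t_{\rm on}$. Integrating the equation for $\phi$ gives the number of photons absorbed,

$$t_{\rm on}R_0-\mathrm{Re}[i\Omega_0\mathbf e^\dagger G(\phi_b-\phi_a)].\tag{14}$$

Both the on and off intervals last at least $(1-\lambda)T/2$. Thus $|\phi_a|\le\kappa|\phi_b|$ and $|\phi_b-\phi_s|\le\kappa(|\phi_a|+|\phi_s|)$. It follows that

$$|\phi_b-\phi_a-\phi_s|\le2\kappa|\phi_s|/(1-\kappa).$$

In the Cartesian basis $\mathbf J^{\mathsf T}=-\mathbf J$. Reversing the field and helicity therefore sends $(G,\mathbf e)$ to $(G^{\mathsf T},\mathbf e^*)$, which leaves $\mathbf e^\dagger G\mathbf e$, $\mathbf e^\dagger G^2\mathbf e$ and $N$ unchanged. Adding Eq. (14) for the two helicities gives Eq. (12). The inequality $|\mathbf e^\dagger G^2\mathbf e|\le N^2$ then gives Eq. (13).

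At arbitrary intensity, the atom alternates between a static trap of gradient $b_L$ and its mirror image. Let $\sum_j|\Omega_j|\le A$. Each component of the optical force operator has norm at most $\hbar kA/\sqrt2$. By Eq. (10), the transient in $\rho$ after a reversal is bounded by $\sqrt2e^{-\gamma t}$. The transients thus change the period-averaged optical force by at most $2\hbar kA/(\gamma T)$.

#### 2. Sine wave

Solving Eq. (11) gives

$$R=\frac{\Omega_0^2}2\,\mathrm{Re}\int_0^\infty d\tau\,e^{-[\gamma-i(\delta-u)]\tau}\;\overline{\mathbf e(t)^\dagger e^{-i\mu\Phi\,\mathbf q\cdot\mathbf J}\,\mathbf e(t-\tau)}.$$

The bar is an average over $t$, and

$$\Phi=\int_{t-\tau}^tb\,dt'=b_S\tau+\frac{4b_L}\omega\sin\frac{\omega\tau}2\,\cos[\omega(t-\tau/2)].$$

With $\xi=\mathbf e^\dagger\mathbf q\cdot\mathbf J\,\mathbf e$, Eq. (4) yields

$$\mathbf e(t)^\dagger\mathbf e(t-\tau)=\cos(\omega\tau/2),\qquad \mathbf e(t)^\dagger\mathbf q\cdot\mathbf J\,\mathbf e(t-\tau)=\xi\cos[\omega(t-\tau/2)].$$

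The term in $b_S$ averages to zero at first order in position. Write $\ell(\delta)=\gamma/(\gamma^2+\delta^2)$ and $\ell_\pm=\ell(\delta\pm\omega/2)$. To first order in position and velocity,

$$\frac{2R}{\Omega_0^2}=\frac{\ell_++\ell_-}2-u\,\frac{\ell_+'+\ell_-'}2-\mu b_L\xi\,\frac{\ell_+-\ell_-}\omega.\tag{15}$$

The static expression is $\ell-u\ell'-\mu b_L\xi\ell'$. The scattering rate, friction and spring constant are thus those of a static MOT at $b_L$, up to terms of order $\omega^2$. For $\delta/2\pi=-6$ MHz and $T=1$ µs, they are multiplied by 1.012, 1.021 and 1.007, respectively.

### B. Strontium MOT

#### 1. Weak excitation

Let $R_{\max}=\Omega_0^2/\Gamma$ be the resonant rate. For every position, detuning and beam direction, and for any ratio $b_L/b_S$,

$$|R-R_0|\le\epsilon R_{\max},\qquad\epsilon=\frac{(u^2+\gamma^2)T^2}{12}\,e^{\gamma T}.\tag{16}$$

The Zeeman shift, which can reach many megahertz, does not enter $\epsilon$.

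The field in Eq. (1) has a fixed axis at each point, so the three excited sublevels decouple. Their weights in the beam polarization sum to one, and it suffices to treat one of them. Let $\omega_Z$ be its Zeeman shift at gradient $b_S$. Put $\Delta=\delta-\omega_Z$ and $s=\gamma+iu$.

Substituting $\psi=\phi\,e^{iut-i\delta\theta-i\omega_Z\zeta}$ and using $f=w+\dot\zeta$ gives

$$\dot\phi=-s\phi+w\,(i\Delta\phi-\tfrac i2\Omega_0).\tag{17}$$

The variable $Y=e^{s\sigma}\phi$ is constant in the dark. In the windows it obeys

$$\frac{dY}{d\theta}=-(s-i\Delta)Y-\tfrac i2\Omega_0e^{s\sigma(\theta)}.$$

Expand $e^{s\sigma}=\sum_na_ne^{-in\omega\theta}$. The periodic solution is

$$Y=-\tfrac i2\Omega_0\sum_na_nL_ne^{-in\omega\theta},\qquad L_n=\frac1{s-i(\Delta+n\omega)}.$$

Because $\sigma$ is odd, $e^{-s\sigma}=\sum_na_ne^{in\omega\theta}$. Averaging the product of the two expansions gives $\sum_na_n^2=1$. The rate is $R=\mathrm{Re}\langle i\Omega_0e^{-s\sigma}Y\rangle=\frac12\Omega_0^2\,\mathrm{Re}\sum_na_n^2L_n$, while $R_0=\frac12\Omega_0^2\,\mathrm{Re}\,L_0$. We obtain the exact identity

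$$R-R_0=\frac{\Omega_0^2}2\,\mathrm{Re}\sum_{n\ne0}a_n^2(L_n-L_0).\tag{18}$$

All $L_n$ lie on one circle of diameter $1/\gamma$, so $|L_n-L_0|\le1/\gamma$. Parseval's identity and Eq. (8) give

$$\sum_{n\ne0}|a_n|^2\le\langle|e^{s\sigma}-1|^2\rangle\le|s|^2e^{\gamma T}\langle\sigma^2\rangle\le\epsilon.$$

This proves Eq. (16).

The constant 1/12 is sharp for this pulse sequence. For the square wave, $\sigma=-(1-\lambda)\theta$ in the central window. At $\Delta=u$ and as $\gamma\to0$, $R/R_{\max}$ tends to $\mathrm{sinc}^2[(1-\lambda)uT/2]=1-(1-\lambda)^2u^2T^2/12+\cdots$.

Cooling depends on the slope $\partial_uR$ at $u=0$, so we bound this too. Let $c=T^2e^{\gamma T}/12$ and $\varrho=\max_{n\ne0}|L_n/L_0|$. At $u=0$, Parseval's identity gives $\sum_{n\ne0}|a_n|^2\le\gamma^2c$ and $\sum_n|\partial_sa_n|^2\le c$. Differentiating Eq. (18) and applying the Cauchy–Schwarz inequality,

$$|\partial_u(R-R_0)|\le\tfrac12\Omega_0^2c\left[2\gamma(1+\varrho)|L_0|+\gamma^2(1+\varrho^2)|L_0|^2\right].$$

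Since $|\partial_uR_0|=\Omega_0^2\gamma|\Delta||L_0|^4$,

$$\left|\frac{\partial_uR}{\partial_uR_0}-1\right|\le c\,\frac{(\Delta^2+\gamma^2)^{3/2}}{|\Delta|}\left[1+\varrho+\tfrac12\gamma|L_0|(1+\varrho^2)\right].\tag{19}$$

The final red-MOT beams of Ref. [5] have 56 µW in a 6-mm waist, which corresponds to $\Omega_0/2\pi\approx30$ kHz. The upward beam balances gravity at $|\Delta|/2\pi\approx86$ kHz, where a few percent of the atoms are excited. For $T=1$ µs and $\gamma\le|\Delta|\le2\pi\times100$ kHz, Eq. (19) limits the change in friction on the resonant sublevel to 3.9%.

#### 2. Arbitrary intensity

We now use the full Eq. (9), retaining interference between beams and motion through the gradient. The light may have any spectrum, provided $\sum_j|\Omega_j|\le A$. Take any path with speed at most $v$, and assume $\Gamma T\le1/2$. Define

$$\beta=\mu b_S,\qquad\eta=\frac\beta k\Big(\frac T4+\max|\zeta|\Big).$$

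For the sine wave at $T=1$ µs, $\eta<2.3\times10^{-3}$.

Let $\rho_0$ describe the static MOT along the same path, with $\rho_0(0)=\rho(0)$. Then in every window, however late,

$$\|\rho(t)-\rho_0(\theta(t))\|\le\epsilon_1\equiv\Big(1+\frac A\Gamma\Big)(kv+3\Gamma)T+7\eta\frac{kv}\Gamma.\tag{20}$$

Each component of the period-averaged force differs from its static value by at most

$$\hbar(kA+\sqrt2\beta)\epsilon_1+\hbar k\eta(\Gamma+\eta kv).\tag{21}$$

Both bounds vanish as $T\to0$, uniformly in position, detuning and time. The sequence acts as a symmetric operator splitting [14] of the static trap.

To prove Eq. (20), let $Z=\beta\mathbf q\cdot\mathbf J$ and let $V(\mathbf r,\theta)$ be the static light coupling. A subscript $t$ or $\theta$ indicates evaluation at $\mathbf r(t)$ or $\mathbf r(\theta)$. Transform to $\rho'=U^\dagger\rho U$ with $U=e^{-i\zeta Z_t}$, so that $\rho'=\rho$ in the windows. The dissipator is unchanged, and the Hamiltonian becomes

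$$H'=w(Z_t+V_t)+K,\qquad K=-iU^\dagger(\dot{\mathbf r}\cdot\nabla)U.$$

The operator norm of $K$ is at most $\beta v|\zeta|$.

Compare $\rho'$ with $\chi=e^{\sigma\mathcal D}\rho_0(\theta)$, which obeys

$$\dot\chi=\mathcal D\chi-iw[Z_\theta,\chi]-iw\,e^{\sigma\mathcal D}[V_\theta,\rho_0].$$

The difference $X=\rho'-\chi$ starts at zero and satisfies Eq. (10) with $H=H'$ and

$$Q=[w(Z_t-Z_\theta)+K,\chi]+w\Big([V_t-V_\theta,\rho_0]+[V_t,\chi-\rho_0]-(e^{\sigma\mathcal D}-1)[V_\theta,\rho_0]\Big).$$

Since $\Gamma|\sigma|\le1/4$, the map $e^{\sigma\mathcal D}-1$ has norm at most $1.14\,\Gamma|\sigma|$ on traceless operators. Applying it to $\rho_0-|g\rangle\langle g|$ gives $\|\chi-\rho_0\|\le1.62\,\Gamma|\sigma|$, and hence $\|\chi\|<3/2$. The operator norms of $V$, $V_t-V_\theta$ and $Z_t-Z_\theta$ are at most $A/2$, $Akv|\sigma|/2$ and $\beta v|\sigma|$. Therefore

$$\|Q\|\le wA|\sigma|(kv+3\Gamma)+3\beta v\,(w|\sigma|+|\zeta|).$$

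By Eq. (8), the integral of this bound over any period is at most $A(kv+3\Gamma)T^2/4+3\eta kvT$. Summing over earlier periods in Eq. (10) multiplies it by $(1-e^{-\gamma T})^{-1}\le2.27/(\Gamma T)$. Adding $\|\chi-\rho_0\|\le0.81\,\Gamma T$ gives Eq. (20).

For the force, fix a unit vector $\mathbf n$. In a window $w\,dt=d\theta$, so the impulse can be compared directly with the static impulse over one period. The optical force operator has norm at most $\hbar kA/\sqrt2$, and changing its position argument alters it by at most $kv|\sigma|$ times this value. The magnetic force operator has norm at most $\sqrt2\hbar\beta$. With Eqs. (8) and (20), these give the first term of Eq. (21).

In the dark only the magnetic force acts. Define

$$C=\int_0^\zeta e^{-i\zeta'Z}(\mathbf n\cdot\nabla Z)\,e^{i\zeta'Z}\,d\zeta',$$

which satisfies $\partial_\zeta C+i[Z,C]=\mathbf n\cdot\nabla Z$. Equation (9) gives

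$$\frac d{dt}\mathrm{tr}(\rho C)=f\,\mathrm{tr}(\rho\,\mathbf n\cdot\nabla Z)+\mathrm{tr}[\rho(\dot{\mathbf r}\cdot\nabla C-\Gamma C)].$$

The left side integrates to zero because $C$ vanishes at both ends of the dark interval. The operator norms of $C$ and $\dot{\mathbf r}\cdot\nabla C$ are at most $\eta k$ and $\eta^2k^2v$. This gives the second term of Eq. (21).

#### 3. A solvable saturated case

Equation (20) establishes convergence, but its constants are too large to be informative at the intensity of Ref. [5] with $T=1$ µs. For that intensity we can solve one case exactly: a single axial beam, with the field taken at a fixed point on the axis, in the limit $b_L/b_S\to\infty$.

The atom then has two levels, and each window is an instantaneous rotation of its Bloch vector $(x_1,x_2,x_3)$. With $W^2=\Omega_0^2+\Delta^2$, this rotation consists of a turn by $\vartheta$ about axis 1 between two turns by $\alpha$ about axis 3, where

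$$e^{i\alpha}\cos(\vartheta/2)=\cos(WT/2)+i(\Delta/W)\sin(WT/2).$$

Label values just before and after the $\vartheta$ turn by $-$ and $+$. The turn conserves $x_1$ and gives

$$x_3^+-x_3^-=\tan\tfrac\vartheta2\,(x_2^++x_2^-),\qquad x_2^+-x_2^-=-\tan\tfrac\vartheta2\,(x_3^++x_3^-).$$

Decay and precession over the rest of the period require

$$x_2^++x_2^-=\frac{(x_2^+-x_2^-)\sinh\gamma T}{\cosh\gamma T-\cos(2\alpha-uT)},\qquad x_3^++x_3^-=(x_3^+-x_3^-)\coth\gamma T-2.$$

Using $x_3^+-x_3^-=2RT$, we find

$$R=\frac1T\,\frac{\sin^2(\vartheta/2)\sinh\gamma T}{\cosh\gamma T-\cos^2(\vartheta/2)\cos(2\alpha-uT)}.\tag{22}$$

This is the known pulse-train rate [15], with angles set by the echo sequence. Take $\Omega_0/2\pi=30$ kHz, $|\Delta|/2\pi=86$ kHz, $T=1$ µs and $u=0$. Equation (22) then agrees with the saturated static rate to $10^{-4}$. To the same accuracy, the friction is multiplied by $(WT/2)\cot(WT/2)=0.973$.

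### C. Simultaneous dual-species MOT

We first show that a static field cannot achieve the same result, however the laser spectrum is shaped. Consider a circularly polarized axial beam in a static gradient $b$. On the axis, its weak-excitation rate depends on position and velocity only through $m\mu bz+u$, where $m=\pm1$ labels the driven sublevel.

Take the point with $u=0$ at which the desired trap is resonant, so that $R_0=R_{\max}$. Take a second point with $u=u_0$ and the same value of $m\mu bz+u$. The static trap has equal rates at these two points. The desired rate at the second is $R_{\max}/(1+p^2)$, where $p=(1-b_S/b)u_0/\gamma$. At one of the points, therefore,

$$\frac{|R-R_0|}{R_{\max}}\ge\frac12\,\frac{p^2}{1+p^2}.\tag{23}$$

For ⁸⁴Sr at 1.8 µK, the rms Doppler shift is $u_0/2\pi=19.4$ kHz. Equation (23) forces an error above 47% at either Li gradient of Ref. [5], 20 or 38 G/cm. An error below 1% requires $b<4.5$ G/cm. The echo trap meets that tolerance with Li at 38 G/cm, as Table I shows.

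**TABLE I.** Deviations from the two separate static MOTs at weak excitation, for $b_L=38$ G/cm and $b_S=4.3$ G/cm. The Sr rate is relative to $R_{\max}$ for $|u|\le u_0$. The Sr friction is for $\gamma\le|\Delta|\le2\pi\times100$ kHz.

| Quantity | $T=0.5$ µs | $T=1$ µs | $T=2$ µs |
|---|---|---|---|
| Sr rate, Eq. (16) | ≤ 0.033% | ≤ 0.14% | ≤ 0.54% |
| Sr friction, Eq. (19) | ≤ 0.9% | ≤ 3.9% | ≤ 18% |
| Li rate, square wave, Eq. (13) | ≤ 23% | ≤ 11% | ≤ 5.4% |
| Li spring constant, sine wave, Eq. (15) | 2.8% | 0.7% | 0.2% |
| Li friction, sine wave, Eq. (15) | 8.3% | 2.1% | 0.5% |

One could instead alternate slowly between the two static traps. By Eq. (14), a long Sr interval $t_{\rm on}$ loses a fraction $1/(\gamma t_{\rm on})$ of its resonant rate. Keeping this below 1% takes about 4 ms, during which unconfined Li at 700 µK travels about 4 mm. The echo trap has no such interruption.

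The scheme works because the period can be long for Li and short for Sr. Equations (13) and (16) scale as $1/(\gamma_{\rm Li}T)$ and $(u_0T)^2$. For $u_0\gtrsim\gamma_{\rm Sr}$, the choice $T\sim(\gamma_{\rm Li}u_0^2)^{-1/3}$ makes both errors of order $(u_0/\gamma_{\rm Li})^{2/3}$, however large the gradient mismatch.

At $T=1$ µs, the square wave needs 689-nm pulses of 113 ns and 4.4 mW per beam. The sine wave needs 54 ns and 20 mW, or about 1 mW on average. The coil is the more demanding part. Equation (3) calls for 54 G/cm rms, or 28 G/cm rms if $b_L=20$ G/cm. For comparison, the rf MOT of Ref. [11] used 14 G/cm rms.

The analysis has several limits. It omits Li hyperfine structure and optical pumping, stray fields, reabsorption and interspecies collisions, so it does not predict atom numbers. For the sine wave, the Li result concerns the linear region of the trap. The Sr bound is small only when $|u|T\ll1$, so at 1 MHz it covers the final red-MOT stage and not capture from a millikelvin cloud. The separate mismatch with the 461-nm Sr MOT is not addressed.

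## IV. CONCLUSION

We have shown that one alternating quadrupole field can act as two MOT gradients at once. Within the stated model, a compressed Li MOT at 38 G/cm can coexist with a red Sr MOT at 4.3 G/cm. The Sr line-shape error is at most 0.14% at 1 MHz, compared with at least 47% for a static field at the Li gradient. The bound holds for any gradient ratio and for any $J=0\to J'=1$ line, so it also applies to bosonic Ca and Yb at a suitable modulation period. An experimental test remains to be made.
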